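\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ed}{\mathbf{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof of the Existence and Stability of Conical Equilibria for the Satellite Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mu\~noz-Lecanda, Rodr\'iguez-Olmos and Teixid\'o-Rom\'an on the relative equilibria of an axisymmetric satellite in the second order gravitational model. It covers their classification, the existence of conical equilibria on arbitrarily large orbits, and the stability of these. Existence is reduced to one square root and one linear equation. Stability is read from the coefficients of a quadratic polynomial, without computer algebra and uniformly in the cone angle.
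\end{abstract}

\tableofcontents

\section{Introduction}

Consider a rigid satellite attracted by a fixed spherical primary. In the \emph{restricted problem} its center of mass is made to follow a Keplerian orbit. In the \emph{unrestricted problem}, which is our subject, orbit and attitude act on each other. This coupling permits \emph{conical} relative equilibria, in which the orbital plane misses the center of attraction.

The main result of Mu\~noz-Lecanda, Rodr\'iguez-Olmos and Teixid\'o-Rom\'an \cite[Propositions 4.1, 4.3 and 4.13]{MRT} concerns an axisymmetric satellite, with moments of inertia $I_1\neq I_2=I_3$, under the second order potential. It lists all the relative equilibria and gives explicit formulas for a conical family that reaches arbitrarily large orbits. On large orbits this family is stable if $I_1<I_2$, and unstable if $I_2<I_1<\frac43I_2$. The formulas are found there by elimination, after a case analysis on the rank of an auxiliary matrix. Stability is obtained from the Reduced Energy Momentum method, through computer algebra calculations whose details are omitted.

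The result has several antecedents. Conical motions of the restricted problem are due to Pringle \cite{Pringle} and Likins \cite{Likins}. The unrestricted problem was studied by Stepanov \cite{Stepanov} and Kinoshita \cite{Kinoshita}, and its Hamiltonian formulation is that of Wang, Krishnaprasad and Maddocks \cite{WKM}. The closest earlier work on existence is by Vereshchagin, Maciejewski and Go\'zdziewski \cite{VMG}, who found conical motions for general axisymmetric potentials before \cite{MRT}. They prescribe the conserved momenta and reduce the problem to at most two nonlinear equations. Recently Crespo and Dullin \cite{CD} recovered these families using rotational invariants, and gave sufficient conditions for existence under a monotonicity hypothesis.

Our proof has two steps. For existence we prescribe the position of the satellite. Newton's equation then gives the orbital angular velocity by a square root, and Euler's equation is linear in the spin. For stability we use only the rotations about the orbital axis and about the symmetry axis. Their amended potential is explicit. After rescaling and minimizing over the orbital variables, it is a small perturbation of a quadratic polynomial on the unit disc. No Hessian of the full system has to be computed, and the resulting radius of validity does not depend on the cone angle.

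The tools are classical. Starting from the position, and separating the positions where the force is radial from the others, is the approach of Scheeres \cite{Scheeres}; the same dichotomy is used in \cite{VMG}. Routh's reduction was applied to this system by O'Reilly and Tan \cite{OT}, together with numerical continuation. Large orbits are treated as perturbations of a decoupled limit in, for instance, Moeckel \cite{Moeckel}. The limiting polynomial is the effective potential of the restricted problem \cite{Pringle,Likins}. What we contribute is the short route through these ideas. No result of \cite{MRT} is used. We do not revisit its bifurcation diagrams or its other stability results.

\paragraph{Organization of the paper.}
Section \ref{sec:model} sets up the equations and solves the force balance. Section \ref{sec:axi} proves the theorem: Proposition \ref{prop:class} gives classification and existence, and Proposition \ref{prop:stab} gives stability. Section \ref{sec:asym} obtains the classification for asymmetric bodies as a by-product. The Appendix recalls the stability criterion that we use.

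\section{Model of a Rigid Body in a Central Field}\label{sec:model}

\subsection{Hamiltonian Description}

A configuration is a pair $(B,\vr)$, where $B\in SO(3)$ is the attitude and $\vr\neq0$ is the position of the center of mass. Put $\vR=B^T\vr$ and $R=|\vR|$. As in \cite{MRT}, the mass of the satellite and the gravitational parameter are $1$, and the inertia tensor $\vI=\diag(I_1,I_2,I_3)$ has trace $1$. Thus $0<I_i\le\frac12$. The Hamiltonian is the sum of the usual kinetic energy and the second order potential
\[
V_2=-\frac1R+\frac{3I_R-1}{2R^3},\qquad I_R=\frac{\vR\cdot\vI\vR}{R^2}.
\]
Its gradient $\vF=\nabla_\vR V_2$ satisfies
\begin{equation}\label{eq:F}
F_i=\frac{P_iR_i}{2R^5},\qquad \vF\cdot\vR=\frac{D}{2R^3},\qquad \vR\times\vF=\frac{3}{R^5}\,\vR\times\vI\vR,
\end{equation}
where
\[
P_i=2R^2+3-15I_R+6I_i,\qquad D=2R^2+3-9I_R .
\]
We write $\delta=I_1-I_2$ throughout.

\subsection{Symmetries and Relative Equilibria}

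The system is invariant under spatial rotations. If $I_2=I_3$ it is also invariant under rotations of the body about its axis $\e_1$, and the symmetry group is $G=SO(3)\times S^1$. A relative equilibrium is a solution that follows a one-parameter subgroup. After a spatial rotation it has the form
\[
B(t)=e^{t\widehat\xi}\,e^{-t\eta\widehat{\e}_1},\qquad \vr(t)=e^{t\widehat\xi}\,\vR ,
\]
where $\widehat\xi=\xi\times{}$, and $\eta=0$ if the body has no symmetry axis. Along such a curve the position, the force $-\vF$, the torque $\vR\times\vF$ and the spin angular momentum $\vI\xi-I_1\eta\e_1$ all rotate with angular velocity $\xi$. The equations of Newton and Euler therefore become
\begin{align}
|\xi|^2\vR-(\xi\cdot\vR)\,\xi&=\vF,\label{eq:N}\\
\xi\times(\vI\xi-I_1\eta\,\e_1)&=\vR\times\vF.\label{eq:E}
\end{align}
The first of these can be solved whatever the force.

\begin{lem}\label{lem:force}
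Let $\vR\neq0$ and $\vF$ be vectors in $\R^3$.
\begin{itemize}
\item[(a)] If $\vF=\kappa\vR$, the solutions of \eqref{eq:N} are the vectors $\xi\perp\vR$ with $|\xi|^2=\kappa$ and, when $\kappa=0$, the multiples of $\vR$.
\item[(b)] If $\vR$ and $\vF$ span a plane with unit normal $\vn$, then \eqref{eq:N} is solvable if and only if $\vF\cdot\vR>0$. The solutions are
\[
\xi=\pm\frac{\vn\times\vF}{\sqrt{\vF\cdot\vR}},
\]
and they are neither parallel nor perpendicular to $\vR$.
\end{itemize}
\end{lem}

\begin{proof}
Equation \eqref{eq:N} implies $\vR\times\vF=(\xi\cdot\vR)\,\xi\times\vR$. In case (a) this forces $\xi\perp\vR$ or $\xi\parallel\vR$, and \eqref{eq:N} then reads $|\xi|^2=\kappa$ or $0=\kappa$ respectively.

In case (b) it excludes both possibilities and shows that $\xi\perp\vn$. Write $\xi=\vn\times\nu$ with $\nu\perp\vn$. The vectors $\xi$ and $\nu$ are orthogonal and of equal length, so $|\xi|^2\vR=(\xi\cdot\vR)\xi+(\nu\cdot\vR)\nu$. Hence \eqref{eq:N} says that $\vF=(\nu\cdot\vR)\nu$. As $\vF\neq0$, this holds exactly when $\vF\cdot\vR>0$ and $\nu=\pm\vF/\sqrt{\vF\cdot\vR}$.
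\end{proof}

\section{Axisymmetric Case}\label{sec:axi}

In this section $I_1\neq I_2=I_3$. Using the $G$-action we may take
\[
\vR=R\,(c,s,0),\qquad c=\cos\psi,\quad s=\sin\psi .
\]
Since $I_R=I_2+\delta c^2$ and $1-3I_2=\delta$, we have
\begin{equation}\label{eq:PD}
P_1=2R^2+3\delta(3-5c^2),\qquad P_2=P_1-6\delta,\qquad D=2R^2+3\delta(1-3c^2).
\end{equation}

\subsection{Relative Equilibria. Characterization}

\begin{prop}\label{prop:class}
Up to the action of $G$, the relative equilibria are exactly the following.
\begin{itemize}
\item Conical: $cs\neq0$, $D>0$, $P_1\neq0$, and
\begin{equation}\label{eq:conical}
\xi=\pm\frac{(-P_2s,\;P_1c,\;0)}{\sqrt{2R^5D}},\qquad
\eta=\mp\frac{\delta s\,(P_1P_2+6R^2D)}{I_1P_1\sqrt{2R^5D}} .
\end{equation}
\item Cylindrical: $c=0$, $\xi=\xi_1\e_1$, $|\xi|^2=D/(2R^5)$, and $\eta$ is arbitrary.
\item Hyperbolic: $c=0$, $\xi\perp\vR$, $\xi\times\e_1\neq0$, $|\xi|^2=D/(2R^5)$, and $\eta=\delta\xi_1/I_1$.
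\item Isolated: $s=0$, $0\neq\xi\perp\vR$, $|\xi|^2=D/(2R^5)$, and $\eta=0$.
\item Parallel: $cs=0$, $D=0$, $\xi$ is any multiple of $\vR$, and $\eta=0$.
\end{itemize}
Conical equilibria have $\xi\cdot\vR\neq0$. They exist for every $R\ge\frac32$ and every $\psi$ with $cs\neq0$.
\end{prop}

\begin{proof}
By \eqref{eq:F}, $\vR\times\vF=-3\delta csR^{-3}\e_3$.

Suppose that $cs\neq0$. By Lemma \ref{lem:force}(b) with $\vn=\e_3$, equation \eqref{eq:N} holds exactly when $D>0$ and $\xi$ is as in \eqref{eq:conical}, and then $\xi\cdot\vR\neq0$. Both sides of \eqref{eq:E} are now multiples of $\e_3$, so \eqref{eq:E} is the single linear equation
\begin{equation}\label{eq:spin}
I_1\xi_2\,\eta=\delta\Big(\xi_1\xi_2-\frac{3cs}{R^3}\Big)=-\delta cs\,\frac{P_1P_2+6R^2D}{2R^5D}.
\end{equation}
If $P_1=0$ then $\xi_2=0$ and there is no solution. Otherwise the unique solution is the $\eta$ of \eqref{eq:conical}. Since $|\delta|<\frac12$, \eqref{eq:PD} shows that $P_1$ and $D$ are positive for $R\ge\frac32$.

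Suppose that $cs=0$. Then Lemma \ref{lem:force}(a) applies with $\kappa=D/(2R^5)$, and \eqref{eq:E} reads
\[
(\delta\xi_1-I_1\eta)\;\xi\times\e_1=0 .
\]
If $\xi\times\e_1\neq0$ then $\eta=\delta\xi_1/I_1$. This gives the hyperbolic and isolated equilibria, and the parallel ones with $c=0$. If $\xi\times\e_1=0$ then $\eta$ is free. For $c=0$ this gives the cylindrical equilibria. For $s=0$ it gives parallel ones, because $(\xi,\eta)$ and $(\xi-\eta\e_1,0)$ then generate the same motion.
\end{proof}

\begin{rem}
To compare with \cite[Proposition 4.3]{MRT}, put $\lambda=\xi_2/(Rs)$. From \eqref{eq:conical}, \eqref{eq:spin} and $D=c^2P_1+s^2P_2$ we get
\[
\lambda^2=\frac{c^2P_1^2}{2R^7s^2D},\qquad
\xi_1=\frac{3c}{\lambda R^4}+\frac{I_1}{\delta}\,\eta,\qquad
\eta=\frac{\delta c\,\big(2\lambda^2R^7s^2-P_1-6R^2s^2\big)}{2s^2\lambda I_1R^6}.
\]
These are the formulas of that proposition, except that it is printed with $-\eta$ in place of $\eta$. Our sign agrees with the equilibrium equations of \cite{MRT}. The conditions $D>0$ and $P_1\neq0$ are implicit there. The angle $\varkappa$ between $\vr$ and the orbital plane is given exactly by
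\[
\sin\varkappa=\frac{\xi\cdot\vR}{|\xi|R}=\pm\frac{6\delta cs}{\sqrt{P_1^2c^2+P_2^2s^2}} .
\]
\end{rem}

\subsection{Conical Equilibria. Stability}

Choose an inertial frame in which the conical equilibrium has $\xi=\omega\e_z$ with $\omega>0$. Let $T\subset G$ be the torus of rotations about $\e_z$ and about the symmetry axis $\va=B\e_1$. The total angular momentum $\mu$ is conserved and rotates with $\xi$, so it is parallel to $\e_z$. Hence $G_\mu=T$ when $\mu\neq0$.

The torus acts freely where $\e_z\times\vr\neq0$, and the quotient is parametrized by
\[
\vr=(x,0,z),\quad x>0,\qquad \va=(u,v,w)\in S^2 .
\]
Its conserved momenta are $m=\mu\cdot\e_z$ and the component $\sigma$ of the spin angular momentum along $\va$. The kinetic energy $K$ and the momenta satisfy
\[
K=\tfrac12|\dot\vr|^2+\tfrac12I_2|\dot\va|^2+\frac{\sigma^2}{2I_1},\qquad
m-\sigma w=(\e_z\times\vr)\cdot\dot\vr+I_2\,(\e_z\times\va)\cdot\dot\va .
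\]
The Cauchy--Schwarz inequality gives the least value of $K$ for given $m$ and $\sigma$. Dropping the constant $\sigma^2/(2I_1)$, we find the amended potential of $T$ (see the Appendix):
\begin{equation}\label{eq:W}
W=-\frac1{|\vr|}+\delta\,\frac{3(xu+zw)^2-|\vr|^2}{2|\vr|^5}+\frac{(m-\sigma w)^2}{2J},\qquad J=x^2+I_2(1-w^2).
\end{equation}

\begin{prop}\label{prop:stab}
There is a radius $R_0$, depending only on $I_1$ and $I_2$, such that every conical equilibrium with $R>R_0$ is
\begin{itemize}
\item $G_\mu$-stable if $I_1<I_2$ (prolate body),
\item unstable if $I_1>I_2$ (oblate body) and $4I_2>3I_1$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Rescaling.} Put $(x,z)=m^2(X,Z)$, $\varepsilon=m^{-4}$, $S=m^3\sigma$ and $\rho^2=X^2+Z^2$. Then $m^2W$ becomes
\[
\Phi=-\frac1\rho+\varepsilon\delta\,\frac{3(Xu+Zw)^2-\rho^2}{2\rho^5}+\frac{(1-\varepsilon Sw)^2}{2\big(X^2+\varepsilon I_2(1-w^2)\big)} .
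\]
Let $R\to\infty$. All estimates below are uniform in $\psi$. Each of $P_1,P_2,D$ equals $2R^2+O(1)$, so \eqref{eq:conical} gives
\[
\omega\sim R^{-3/2},\qquad \frac zR=\frac{\xi\cdot\vR}{\omega R}\to0,\qquad \sigma=I_1(\xi_1-\eta)=O(R^{-3/2}).
\]
Therefore $m=J\omega+\sigma w\sim R^{1/2}$. Thus at the equilibrium $\mu\neq0$, $\varepsilon\to0$, $(X,Z)\to(1,0)$, and $|S|\le S_0$ for some constant $S_0$.

\emph{Eliminating the orbit.} For $\varepsilon=0$ we have $\Phi=-1/\rho+1/(2X^2)$. This function has a critical point at $(X,Z)=(1,0)$, with value $-\frac12$ and Hessian the identity. Regard $(u,w,S)$ as a parameter near the compact box $[-1,1]^2\times[-S_0,S_0]$. By the implicit function theorem, for small $\varepsilon$ the function $\Phi$ has a unique critical point $(X_*,Z_*)$ in a fixed small disc centered at $(1,0)$. It is a nondegenerate minimum and is analytic in $(u,w,S,\varepsilon)$. Write the minimum value as $-\frac12+\varepsilon h$, with $h$ analytic. Since $(X_*,Z_*)$ is critical,
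\[
h\big|_{\varepsilon=0}=\partial_\varepsilon\Phi\big|_{(X,Z,\varepsilon)=(1,0,0)}=\tfrac12\delta(3u^2-1)-Sw-\tfrac12I_2(1-w^2).
\]
The function $\Phi$ is invariant under $(Z,u)\mapsto(-Z,-u)$. Hence $h$ is even in $u$, and so is analytic in $(u^2,w,S,\varepsilon)$. Substituting $u^2=1-v^2-w^2$ gives
\begin{equation}\label{eq:h}
h=\tfrac32(I_2-I_1)\,v^2+\tfrac12(4I_2-3I_1)\,w^2-Sw+\text{const}+O(\varepsilon),
\end{equation}
where the error is $O(\varepsilon)$ in the $C^2$ norm on the whole disc $v^2+w^2\le1$.

\emph{Reading the signs.} At a conical equilibrium $\va$ lies in the plane of $\xi$ and $\vr$. It is not parallel to $\xi$, because $\xi_2\neq0$. Thus $u\neq0$, and $(v,w)$ are local coordinates on $S^2$. The equilibrium is a critical point of $\Phi$, so for large $R$ it has $(X,Z)=(X_*,Z_*)$. In the coordinates $(X-X_*,Z-Z_*,v,w)$ the Hessian of $\Phi$ at this point is block diagonal. The first block is positive definite, and by \eqref{eq:h} the second is
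\[
\varepsilon\,\Big[\diag\big(3(I_2-I_1),\;4I_2-3I_1\big)+O(\varepsilon)\Big].
\]
For large $R$, therefore, $\ed^2W$ is positive definite if $I_1<I_2$, and has negative determinant if $I_2<I_1<\frac43I_2$. Proposition \ref{prop:routh} completes the proof.
\end{proof}

\begin{rem}
If $3I_1>4I_2$ the Hessian has two negative eigenvalues for large $R$ and the criterion gives no answer. This range and the borderline value $3I_1=4I_2$ are also left undecided in \cite{MRT}.
\end{rem}

\begin{rem}
For $s=0$, \eqref{eq:conical} describes the isolated equilibria, and the proof applies to them unchanged. The action of $G$ on configurations is not locally free at these points, which is why \cite{MRT} needs a singular version of its method there. The action of $T$ is free, so the difficulty does not arise here.
\end{rem}

\section{Asymmetric Case}\label{sec:asym}

The same computation classifies the relative equilibria when $I_1,I_2,I_3$ are distinct, so that $\eta=0$.

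\begin{prop}
The relative equilibria of an asymmetric body are exactly the following.
\begin{itemize}
\item Orthogonal: $\vR$ and $\xi$ lie on different principal axes, and $|\xi|^2=D/(2R^5)$.
\item Parallel: $\vR$ and $\xi$ lie on the same principal axis, and $D=0$.
\item Conical: after relabeling the axes, $\vR=R(c,s,0)$ with $cs\neq0$, $D>0$ and $P_1P_2+6R^2D=0$, and $\xi$ is as in \eqref{eq:conical}.
\end{itemize}
\end{prop}

\begin{proof}
If $\vR$ lies on a principal axis, then \eqref{eq:E} says that $\xi$ does too, and Lemma \ref{lem:force}(a) gives the first two cases.

Otherwise $\vR\times\vF\neq0$. By Lemma \ref{lem:force}(b), $\vR$ and $\xi$ span the plane normal to $\vR\times\vF$. This plane contains $\vI\vR$ by \eqref{eq:F} and $\vI\xi$ by \eqref{eq:E}. It is therefore invariant under $\vI$, hence a principal plane, which we take to be $R_3=0$. The derivation of \eqref{eq:spin} did not use $I_2=I_3$, and setting $\eta=0$ in it gives the third case.
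\end{proof}

Since $I_R=I_2+\delta c^2$, the condition $P_1P_2+6R^2D=0$ is quadratic in $c^2$. It is the equation of \cite[Proposition 3.4]{MRT} in unexpanded form.

\appendix
\section{Stability of Relative Equilibria}

Let $G_\mu$ be the stabilizer of the momentum of a relative equilibrium $p$. Then $p$ is \emph{$G_\mu$-stable} \cite{Patrick} if, for each $G_\mu$-invariant neighborhood $U$ of $G_\mu\cdot p$, all motions starting close enough to $p$ remain in $U$. The perturbations are allowed to change the momentum. For $G_\mu=T$ compact, this is Liapunov stability in the quotient of phase space by $T$. In \cite{MRT} the group is enlarged by finitely many discrete symmetries. This replaces $T\cdot p$ by a finite disjoint union of $T$-orbits and does not change the notion.

Let a torus $T$ act freely on the configuration space $Q$ of a simple mechanical system, preserving the metric and the potential. Let $y$ be local coordinates on $Q/T$. The \emph{amended potential} $W_j(y)$ is the least energy of a state over $y$ with $T$-momentum $j$. We use Routh's reduction in the following standard form \cite[Chapter 3]{Marsden}. The variables $(y,\dot y,j)$ are local coordinates on $T^*Q/T$, the momentum $j$ is constant, and $y(t)$ obeys the Euler--Lagrange equations of
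\[
\tfrac12\,\dot y\cdot M(y)\dot y+b_j(y)\cdot\dot y-W_j(y),
\]
with $M$ positive definite. The energy is $H=\frac12\dot y\cdot M\dot y+W_j$. In particular, relative equilibria of $T$ correspond to critical points of $W_j$.

The next criterion is classical. Its first part goes back to Routh and Liapunov, and its second to Kelvin and Chetaev.

\begin{prop}\label{prop:routh}
Let $y_0$ be a critical point of $W_{j_0}$, with Hessian $A$. If $A$ is positive definite, then $(y_0,0,j_0)$ is Liapunov stable in $T^*Q/T$. If $\det A<0$, then it is linearly unstable and Liapunov unstable.
\end{prop}

\begin{proof}
In the first case the first integral $\big(H-W_{j_0}(y_0)\big)^2+|j-j_0|^2$ has an isolated zero at $(y_0,0,j_0)$, so it is a Liapunov function.

In the second case, the linearized equations on the level $j=j_0$ have the form $M\ddot y+\Gamma\dot y+Ay=0$, with constant matrices and $M$ positive definite. The polynomial $\det(\zeta^2M+\zeta\Gamma+A)$ is negative at $\zeta=0$ and positive for large $\zeta$. It therefore has a positive root, and instability follows from Liapunov's theorem on the first approximation.
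\end{proof}

\end{document}
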